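\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\av}[1]{\langle#1\rangle}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\co}{[q\to qq]}
\newcommand{\qc}{[q\to q]}
\newcommand{\eb}{[qq]}

\begin{document}

\title{Reversible Coherent Communication with Finite Squeezing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The coherent nat (conat) channel is the continuous-variable counterpart of the
coherent bit. Its known teleportation and superdense coding protocols add noise
at every composition. We give block protocols that are exactly dual at any
finite squeezing and energy: two quantum-limited conat channels are
asymptotically equivalent to one noiseless bosonic channel and one two-mode
squeezed vacuum, with explicit photon numbers. The equivalence holds for
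arbitrarily correlated power-limited inputs, without embezzling states or
backward communication. We then find the simulation cost and the coherent
capacity under excess Gaussian back action, which always destroys the duality.
Finally, we show that an $\epsilon$-approximate conat channel with bounded
output moments has coherent capacity at least $\ln[2/(e\epsilon)]$, and that
this bound is optimal for small $\epsilon$.
\end{abstract}

\maketitle

A cobit channel lets Alice give Bob a copy of a basis label without destroying
superpositions of labels: $\ket{i}^A\to\ket{i}^A\ket{i}^B$. Harrow showed that
it makes teleportation and superdense coding inverses of each other
\cite{harrow}:
\begin{equation}
2\co=\qc+\eb. \label{eq:harrow}
\end{equation}
The three symbols denote coherent communication, noiseless quantum
communication, and maximal entanglement. Wilde, Krovi, and Brun (WKB) carried
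the construction over to continuous variables (CVs) \cite{wkb}. Their
\textit{conat} channel copies a quadrature with noise variance $\epsilon$. The
noise adds up when their protocols are composed, so their version of
Eq.~(\ref{eq:harrow}) survives only about $1/\epsilon$ compositions.

In this paper, we show that finite squeezing by itself causes no such loss. We
prove an exact CV analog of Eq.~(\ref{eq:harrow}) in which every resource has
finite energy and finite squeezing. Irreversibility appears when the conat
channel leaks information to an environment, and we compute its size. We also
determine how much perfect coherent communication the WKB definition
guarantees.

How far does earlier work go? Linear-optical versions of the WKB protocols
exist, and they too accumulate noise \cite{wbdl}. In finite dimensions, Devetak
proved that an isometry from Alice to Alice and Bob is equivalent to qubits and
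ebits if its input is a fixed tensor power \cite{devetak}. Harrow proved a
similar statement for isometries controlled by typical sequences of a finite
alphabet, and asked for the coherent capacity of noisy channels \cite{harrow}.
Devetak's formula suggests the coefficients of our identity, but it does not
cover correlated inputs. The quantum reverse Shannon theorem does cover them in
finite dimensions. In general it needs embezzling states or extra
communication, although a supply of ebits suffices for special channels such as
those with classical inputs \cite{qrst,bcr}. Our simulation handles an
infinite-dimensional input under two noncommuting power constraints, and it
consumes only the communication and entanglement that the channel can give
back. Our protocol for the opposite direction combines the known father and
mother protocols \cite{dhw,adhw}.

This Letter first defines the resources and states three results. We then
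collect some tools and construct block versions of coherent teleportation and
coherent superdense coding. We compose them to prove duality, analyze the loss
of duality under excess noise, and end with general conat channels.

We take $[\hat x,\hat p]=2i$, so that the vacuum has unit variance as in WKB's
fidelity formulas. Entropies and rates are in nats. A position-quadrature (PQ)
conat channel maps Alice's mode $A$ to her mode $A'$ and Bob's mode $B$. It is
$\epsilon$\textit{-approximate} \cite{wkb} if $\hat x_{A'}=\hat x_A$ and the two
noise operators
\begin{equation}
\hat x_B-\hat x_A,\qquad \hat p_{A'}+\hat p_B-\hat p_A \label{eq:conat}
\end{equation}
have mean zero and second moments at most $\epsilon$. A momentum-quadrature
(MQ) conat channel is its Fourier conjugate. All our statements hold for it
with the quadratures exchanged.

The \textit{Gaussian conat channel} $\Delta_{\epsilon,\mu}$ has the
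Heisenberg-picture outputs
\begin{align}
\hat x_{A'}&=\hat x_A, & \hat p_{A'}&=\hat p_A-\hat p_1-\hat p_2,\nonumber\\
\hat x_B&=\hat x_A+\hat x_1, & \hat p_B&=\hat p_1,\label{eq:gauss}\\
\hat x_E&=\hat x_A+\hat x_2, & \hat p_E&=\hat p_2.\nonumber
\end{align}
Modes one and two are pure squeezed vacua with $\av{\hat x_1^2}=\epsilon$ and
$\av{\hat p_2^2}=\mu$, and the environment keeps $E$. The channel is
$\max\{\epsilon,\mu\}$-approximate, and $\mu$ is its \textit{excess back
action}. For $\mu=0$ we omit mode two and call the channel \textit{quantum
limited}. We write $\Delta_X=\Delta_{\epsilon,0}$, and $\Delta_P$ for its
Fourier conjugate.

The powers of a block of $n$ modes are the operators
$X=\frac1n\sum_i\hat x_i^2$ and $Y=\frac1n\sum_i\hat p_i^2$. Fix budgets
$P,P'>0$ with $PP'>1$. A sequence of $n$-mode inputs is \textit{admissible} if
\begin{equation}
\av{(X-P)_+}+\av{(Y-P')_+}\to0\quad(n\to\infty), \label{eq:adm}
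\end{equation}
where $t_+=\max\{t,0\}$. The modes may be entangled with each other and with
any reference system. The resource $\av{\Delta}$ consists of $n$ uses of
$\Delta$ on admissible inputs. A protocol that consumes it must obey
Eq.~(\ref{eq:adm}) for all messages. A protocol that simulates it must have
vanishing trace-norm error on every admissible sequence, reference included.

Two more CV resources appear. The \textit{qunat channel} $\av{\mathrm{id}_N}$
transmits $n$ modes noiselessly, subject to $\av{(\hat N/n-N)_+}\to0$ for the
total photon number $\hat N$. The resource $\av{\Psi_N}$ consists of $n$
two-mode squeezed vacua with $N$ photons per mode. A discrete resource such as
$q\qc$ acts on a register of dimension $\lfloor e^{nq}\rfloor$, which we say
has \textit{rate} $q$.

An inequality between resources means that, for every $\delta>0$, Alice and Bob
can convert the first into the second with error tending to zero as
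$n\to\infty$. They may use arbitrary local operations and additional forward
quantum communication at rate $\delta$. We count net rates, as
Eq.~(\ref{eq:harrow}) does: a protocol may borrow $\eb$ and $\qc$ at a finite
rate if it returns them. Reuse on successive blocks makes such a loan
negligible \cite{dhw}. The \textit{coherent capacity} $C(\Delta)$ is the
supremum, over all finite budgets, of the rates $c$ with $\av\Delta\ge c\co$.

Let $g(N)=(N+1)\ln(N+1)-N\ln N$ and $s(\nu)=g((\nu-1)/2)$. Define
\begin{align}
b&=s\big(\sqrt{1+P/\epsilon}\big),\qquad
\ell=s\big(\sqrt{1+P\mu}\big),\nonumber\\
\gamma_\mu&=s\big(\sqrt{P(P'+1/\epsilon+\mu)}\big)-s\big(\sqrt{PP'}\big),
\end{align}
and $\gamma=\gamma_0$. These are Bob's entropy, the environment's entropy, and
Alice's entropy gain for a Gaussian input with variances $(P,P')$. The function
$s(\sqrt y)$ is strictly concave and increasing. Hence $\gamma$ falls from $b$
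to $0$ as $PP'$ grows from $1$ to $\infty$ at fixed $P/\epsilon$.

\textit{Our first result is exact duality.} For every $\epsilon>0$ and all
budgets,
\begin{equation}
\av{\Delta_X}=(b-\gamma)\co+\gamma\eb. \label{eq:main}
\end{equation}
Consequently
\begin{equation}
\av{\Delta_X}+\av{\Delta_P}=\av{\mathrm{id}_{N_1}}+\av{\Psi_{N_2}},
\label{eq:dual}
\end{equation}
where $g(N_1)=b-\gamma$ and $g(N_2)=b+\gamma$, and $\Delta_P$ has the
Fourier-conjugate budgets. Every pair $0<N_1<N_2$ occurs.

\textit{Our second result quantifies the effect of excess back action.} For all
$\mu\ge0$ and $q,r\ge0$,
\begin{align}
&q\qc+r\eb\ge\av{\Delta_{\epsilon,\mu}}\nonumber\\
&\qquad\Longleftrightarrow\quad 2q\ge b-\gamma\ \text{ and }\ q+r\ge b,
\label{eq:cost}\\
&\av{\Delta_{\epsilon,\mu}}\ge q\qc+r\eb\nonumber\\
&\qquad\Longrightarrow\quad q+r\le(b-\ell)_+. \label{eq:yield}
\end{align}
The last bound is attained whenever $\gamma_\mu\le b-\ell$, and
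\begin{equation}
C(\Delta_{\epsilon,\mu})=\Big(\frac12\ln\frac1{\epsilon\mu}\Big)_+ .
\label{eq:cap}
\end{equation}

\textit{Our third result needs no Gaussian assumption.} Let $\Delta$ be any
$\epsilon$-approximate PQ conat channel for which $\av{\hat p_B^2}$ is bounded
on inputs with bounded $\av{\hat x_A^2}$. Then
\begin{equation}
C(\Delta)\ge\ln\frac{2}{e\epsilon}. \label{eq:univ}
\end{equation}
The right side equals the infimum of $C(\Delta)$ over these channels if
$\epsilon\le(\sqrt7-1)/6\approx0.27$.

The proofs use four tools. The first is the form of the centered Gaussian state
$\tau_{u,v}$ with diagonal covariance $(u,v)$ and $\nu=\sqrt{uv}>1$. It is a
squeezed thermal state, so
\begin{align}
-\tfrac1n\ln\tau_{u,v}^{\otimes n}&=s(\nu)+\beta(\nu)(H_{u,v}-2),
\label{eq:log}\\
\beta(\nu)&=\frac\nu4\ln\frac{\nu+1}{\nu-1}
=\frac12\sum_{j\ge0}\frac{\nu^{-2j}}{2j+1},\label{eq:beta}
\end{align}
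with $H_{u,v}=X/u+Y/v$. The function $\beta$ is decreasing. The spectral
projectors of $H_{u,v}$ obey
\begin{align}
\ind[H_{u,v}\le t]&\le e^{n[s(\nu)+\beta(\nu)(t-2)]}\,\tau_{u,v}^{\otimes n},
\label{eq:low}\\
\ind[H_{u,v}\ge t]\,\tau_{u,v}^{\otimes n}&\le e^{-n[s(\nu)+\beta(\nu)(t-2)]}.
\label{eq:high}
\end{align}

The second tool is \textit{decoupling} \cite{adhw,dbwr}. Apply a Haar-random
unitary to the system $C=C_1C_2$ of a finite-dimensional operator
$\sigma_{CD}\ge0$. The resulting marginal on $C_1D$ satisfies
\begin{equation}
\Ex\Big\|\sigma'_{C_1D}-\frac{\ind}{|C_1|}\otimes\sigma_D\Big\|_1^2
\le\frac{|C_1||D|}{|C_2|}\Tr\sigma_{CD}^2. \label{eq:dec}
\end{equation}
Now let $\sigma_{CD}$ be any state with finite marginal entropies. Sandwich
$\sigma^{\otimes n}$ with the $\delta$-typical projector of $CD$, and then with
those of $C$ and $D$. These projectors have finite rank, the state changes by
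$o(1)$, and its purity becomes at most $e^{-n[S(CD)-\delta]}$. By
Eq.~(\ref{eq:dec}), a random tensor factor of the typical subspace of $C^n$ is
asymptotically maximally mixed and independent of $D^n$ if its rate is at most
\begin{equation}
\tfrac12[S(C)+S(CD)-S(D)]-2\delta. \label{eq:decrate}
\end{equation}
We pad the subspace to at most twice its dimension so that it factorizes.
Yamasaki gives a more general infinite-dimensional treatment \cite{yamasaki}.

The third tool is the \textit{matrix Chernoff bound} \cite{chernoff}. Let
$O_1,\dots,O_m$ be independent copies of a random $d\times d$ matrix with
$0\le O\le\lambda$ and $\Ex O\le\ind$. Then for $0<\xi\le1$,
\begin{equation}
\Pr\Big[\Big\|\frac1m\sum_iO_i\Big\|>1+\xi\Big]\le d\,e^{-m\xi^2/(3\lambda)}.
\label{eq:chernoff}
\end{equation}

The fourth tool lets us treat $X$ and $Y$ as if they commuted. Consider a
sequence of vectors $\psi$ of norm at most one, on $n$ modes and a reference.
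An observable $O$ is \textit{confined} to a compact interval $J$ along $\psi$
if $\|\ind[\operatorname{dist}(O,J)>\eta]\psi\|\to0$ for every $\eta>0$. We say
that $\psi$ is confined to the rectangle $J_1\times J_2$ if $X$ is confined to
$J_1$ and $Y$ to $J_2$. We claim that this has two consequences.
\begin{enumerate}
\item[(a)] $H_{u,v}$ is confined to $J_1/u+J_2/v$.
\item[(b)] If $J_1\times J_2$ is a finite union of closed rectangles $c$, then
$\psi=\sum_c\psi_c$ with each $\psi_c$ confined to $c$.
\end{enumerate}

We prove both claims with heterodyne detection, following the energy test of CV
key distribution \cite{leverrier}. Its outcomes $\tilde x,\tilde p$ have the
marginal distributions of $x$ and $p$ with unit Gaussian noise added. Put
$\tilde X=|\tilde x|^2/n-1$ and $\tilde Y=|\tilde p|^2/n-1$. Then $\tilde X$ is
a noisy measurement of $X$ with conditional mean $X$ and variance $(4X+2)/n$,
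and likewise for $\tilde Y$. The measurement of $\tilde X+\tilde Y$ is
invariant under passive unitaries, so its effects are functions of $\hat N$.
Given $\hat N$, the variable $(|\tilde x|^2+|\tilde p|^2)/4$ has a gamma
distribution of shape $\hat N+n$. Since $X+Y=2+4\hat N/n$, the sum
$\tilde X+\tilde Y$ is a noisy measurement of $X+Y$ with mean $X+Y$ and
variance $4(X+Y+2)/n$. By Chebyshev's inequality, each of $X$, $Y$, and $X+Y$
is confined to an interval exactly when its estimate is. This proves (a) for
$u=v$, and a local squeezing gives the general case.

For (b), let $F$ be the positive operator-valued measure of
$(\tilde X,\tilde Y)$. Partition the plane into sets $\Omega_c$ by assigning
each point to a nearest rectangle, and put $\psi_c=F(\Omega_c)\psi$. Let
$\Omega_c'$ be the part of $\Omega_c$ within $\eta/2$ of $c$. The remainder is
farther than $\eta/2$ from $J_1\times J_2$, so
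$\|\psi_c-F(\Omega_c')\psi\|\to0$. Let $\Pi$ project on the values of $X$
farther than $\eta$ from the first side of $c$. Chebyshev's inequality gives
$\|\Pi F(\Omega_c')\|^2\le\|\Pi F(\Omega_c')\Pi\|\to0$. The same holds for $Y$,
which proves (b).

Claim (a) and the trace of Eq.~(\ref{eq:low}) give a \textit{universal
subspace}. All sequences confined to $[0,u]\times[0,v]$ lie asymptotically in
one subspace of dimension at most $e^{n[s(\sqrt{uv})+\delta]}$, namely the
range of $\ind[H_{u,v}\le2+\delta/\beta(\sqrt{uv})]$.

We now construct \textit{block coherent teleportation}. Take any channel
$\Delta$ from $A$ to $A'B$ with environment $E$. Evaluate entropies on the
output for the input $\tau_{P,P'}$ purified by $R$, and suppose that $S(A')$
and $S(B)$ are finite. Put $I=S(B)-S(E)$ and $G_0=S(A')-S(R)$. The protocol
achieves
\begin{equation}
\av\Delta\ge(I-G)\co+G\eb \label{eq:tele}
\end{equation}
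for every $G$ with $(G_0)_+\le G\le I$.

We quote rates up to $O(\delta)$. Split the typical subspaces of $R^n$ and
$A'^n$ at random into $R_1R_2R_3$ and $A_1A_2$. Give $R_1R_2$ the rate $S(R)$,
and give $R_1$ and $A_1$ the rates
\begin{align}
\kappa_1&=\tfrac12[S(R)+S(B)-S(RB)],\nonumber\\
\kappa_2&=\tfrac12[S(A')+S(RB)-S(E)].
\end{align}
The state of $RA'BE$ is pure, so Eq.~(\ref{eq:decrate}) applies three times.
Asymptotically, $R_1R_2$ is maximally mixed, $R_1$ is maximally mixed and
independent of $A'^nE^n$, and $A_1$ is maximally mixed and independent of
$E^n$. Fix splittings with these three properties.

Let Alice's message be maximally entangled with $R_1$, and let $R_2$ be Bob's
half of a borrowed maximally entangled state. The first property and Uhlmann's
theorem give Alice an encoding isometry. It maps her two registers into $R_3$
and the typical subspace of $A^n$, and it prepares the purified input up to
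$o(1)$. She sends $A^n$ through the channels. She then sends $R_3$, of rate
$O(\delta)$, and $A_2$ noiselessly. Bob now holds the purification of
$R_1A_1E^n$, which is nearly a product state by the other two properties. A
second Uhlmann isometry lets him recover the message and a state maximally
entangled with $A_1$. The remaining systems are left in a fixed pure state.

The protocol must also be admissible and work for every message. The encoded
state tends to $\tau_{P,P'}^{\otimes n}$ in trace norm. It lies in a subspace
with $O(n)$ quanta of the number operator of $\tau_{P,P'}$. The operators $X$
and $Y$ change this number by at most two and are bounded by multiples of
$H_{P,P'}$. Thus $\av{X^2}$ and $\av{Y^2}$ stay bounded, and the law of large
numbers gives Eq.~(\ref{eq:adm}). Let $U$ and $U_0$ be the actual and ideal
isometries on the message space. Add to $(U-U_0)^\dagger(U-U_0)$ the positive
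operator that represents the left side of Eq.~(\ref{eq:adm}) on that space. The
normalized trace of the sum tends to zero. Alice restricts her messages to the
span of the lower half of its eigenvectors, as in Ref.~\cite{bkn}. Both the
error and the excess power then vanish uniformly.

The net rates of communication and entanglement are
\begin{align}
q&=\kappa_1-[S(A')-\kappa_2]=(I-G_0)/2,\nonumber\\
r&=\kappa_2-[S(R)-\kappa_1]=(I+G_0)/2.
\end{align}
Spending communication on entanglement raises $G_0$ to $G$, and
Eq.~(\ref{eq:harrow}) then gives Eq.~(\ref{eq:tele}). Bob does not need $A_2$
to recover the message. With free entanglement the channel therefore transmits
quantum information at rate $\kappa_1$.

We next construct \textit{block coherent superdense coding}, which simulates
$\Delta_X$. Let $f$ be the density of $n$ independent centered Gaussians of
variance $1/\epsilon$. Let $Z_k=e^{-ik\cdot\hat x/2}$ be the momentum kick by
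$-k$. In Bob's momentum basis, $n$ uses of $\Delta_X$ form the isometry
\begin{equation}
V=\int d^nk\,\sqrt{f(k)}\,Z_k\otimes\ket k^B. \label{eq:V}
\end{equation}
Bob thus holds the only record of a random kick. The simulation draws the kick
from shared entanglement and then erases Alice's record. She can erase part of
it without communication, because the kicked modes reveal that part.

Alice needs tests that recognize a kick whatever the input is. We claim that
there are operators $0\le T_k\le\ind$ with
\begin{align}
\Ex_kT_k&\le e^{-n(\gamma-\delta)},\label{eq:false}\\
\Ex_k\bra\psi Z_k^\dagger(\ind-T_k)Z_k\ket\psi&\to0 \label{eq:miss}
\end{align}
for large $n$ and every admissible $\psi$. Here $k$ has density $f$.

To build them, put $P''=P'+1/\epsilon$, $H=H_{P,P'}$, and $H'=H_{P,P''}$. Let
$\beta\ge\beta'$ be the corresponding values of Eq.~(\ref{eq:beta}). Divide
$[0,P]\times[0,P']$ into finitely many rectangles $c$, on each of which
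$u/P+v/P'$ is within $\eta$ of a number $t_c\le2$. Define
\begin{align}
\Pi_c&=\ind[H\le t_c+2\eta],\qquad \Pi_c'=\ind[H'\ge t_c-2\eta],\nonumber\\
T_{c,k}&=\Pi_c'Z_k\Pi_cZ_k^\dagger\Pi_c'.
\end{align}
Write $\psi=\sum_c\psi_c$ by claim (b). Claim (a) gives
$\|(\ind-\Pi_c)\psi_c\|\to0$. A random kick leaves $X$ unchanged and shifts the
interval that confines $Y$ by $1/\epsilon$. We have
$(v+1/\epsilon)/P''\ge v/P'$ for $v\le P'$, so claim (a) applied to $V\psi_c$
gives $\Ex_k\|(\ind-\Pi_c')Z_k\psi_c\|^2\to0$. Hence Eq.~(\ref{eq:miss}) holds
for $T_{c,k}$ and $\psi_c$.

The random kick maps $\tau_{P,P'}^{\otimes n}$ to $\tau_{P,P''}^{\otimes n}$.
Equations (\ref{eq:low}) and (\ref{eq:high}) therefore give
\begin{align}
\tfrac1n\ln\|\Ex_kT_{c,k}\|
&\le-\gamma+(\beta-\beta')(t_c-2)+2\eta(\beta+\beta')\nonumber\\
&\le-\gamma+4\beta\eta. \label{eq:key}
\end{align}
The bound is uniform in $c$, which is why one entanglement rate serves all
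inputs. Choose $\eta=\delta/(8\beta)$, and set
$T_k=\Sigma_k(\Sigma_k+1/n)^{-1}$ with $\Sigma_k=\sum_cT_{c,k}$. The inequality
$T_k\le n\Sigma_k$ proves Eq.~(\ref{eq:false}). Operator monotonicity of
$t/(t+1/n)$ gives $T_k\ge T_{c,k}/(1+1/n)$, so Eq.~(\ref{eq:miss}) holds for
$T_k$ and each $\psi_c$. Its left side is the square of a seminorm, so it holds
for $\psi$.

The protocol uses a table $\omega$ of $K=K_1K_2$ kicks $k_{ij}$, drawn
independently from $f$. For $\delta<\gamma/2$ we take
\begin{equation}
K_1=\lfloor e^{n(\gamma-2\delta)}\rfloor,\qquad
K_2=\lceil e^{n(b+2\delta)}/K_1\rceil.
\end{equation}
Suppose for now that both parties know the table. They begin with the maximally
entangled state $K^{-1/2}\sum_{ij}\ket{ij}\ket{ij}$. Alice applies $Z_{k_{ij}}$
to the input, controlled on her half.

Alice first erases her copy of $i$. For each $j$, let $\{\Lambda_{ij}\}_i$ be
the square-root measurement of the operators $\{T_{k_{ij}}\}_i$. The
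Hayashi--Nagaoka inequality \cite{hn} states that
\begin{equation}
\ind-\Lambda_{ij}\le2(\ind-T_{k_{ij}})+4\sum_{i'\ne i}T_{k_{i'j}}.
\end{equation}
By Eqs.~(\ref{eq:false}) and (\ref{eq:miss}),
\begin{equation}
\Ex_\omega\|(\ind-\Lambda_{ij})Z_{k_{ij}}\psi\|^2\le o(1)+4e^{-n\delta}.
\label{eq:erase}
\end{equation}
Alice applies $W=\sum_{ij}\Lambda_{ij}\otimes\ket j\bra{ij}$. We have
$WW^\dagger\le\ind$, so $W$ is a Kraus operator of a local channel.

She then erases her copy of $j$. She Fourier transforms it and sends it through
a coherent channel of dimension $K_2$:
\begin{equation}
\ket j\to K_2^{-1/2}\sum_le^{2\pi\mathrm{i}\,jl/K_2}\ket l^A\ket l^B.
\end{equation}
Bob cancels the phase with his copy of $j$. This returns a maximally entangled
state of dimension $K_2$, as in coherent remote state preparation
\cite{harrow}. By Eq.~(\ref{eq:erase}), the remaining vector approaches in mean
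square
\begin{equation}
\tilde\psi=K^{-1/2}\sum_{ij}Z_{k_{ij}}\psi\otimes\ket{ij}^B.
\end{equation}

Bob finally converts his discrete register into $n$ modes. Identify his output
space with $L^2(f)$. At position $x$ of the input, $V$ gives him the function
$\phi_x(k)=e^{-ik\cdot x/2}$. His powers in $V\psi$ are confined to
$[0,P+\epsilon]\times[0,1/\epsilon]$. The universal subspace for this rectangle
has a projector $\Pi_B$ of rank $d\le e^{n(b+\delta)}$. Let $h_1,\dots,h_d$ be
an orthonormal basis for it, and put $\chi_k=\sum_m\overline{h_m(k)}\,h_m$.
Then $\Ex_k\ket{\chi_k}\bra{\chi_k}=\Pi_B$ and $\Ex_k\|\chi_k\|^2=d$. The set
$\mathcal G=\{k:\|\chi_k\|^2\le nd\}$ has probability at least $1-1/n$. Bob's
decoder is
\begin{equation}
D=K^{-1/2}\sum_{ij:\,k_{ij}\in\mathcal G}\ket{\chi_{k_{ij}}}\bra{ij}.
\end{equation}

At position $x$, the decoder outputs the average of $K$ independent copies of
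$\ind_{\mathcal G}(k)\phi_x(k)\chi_k$. This average has mean
$\Pi_B(\ind_{\mathcal G}\phi_x)$ and variance at most $d/K$. We use
$|\phi_x|=1$ and integrate over $x$ to get
\begin{equation}
\Ex_\omega\|D\tilde\psi-V\psi\|^2\le
\frac dK+\frac2n+2\|(\ind-\Pi_B)V\psi\|^2\to0.
\end{equation}
Equation (\ref{eq:chernoff}) shows that $\|DD^\dagger\|\le1+1/n$, except with
probability at most $d\,e^{-K/(3dn^3)}\to0$. Bob uses the Kraus operator
$D/\sqrt{1+1/n}$ when this bound holds, and the zero operator otherwise. The
successful branch of the whole protocol is then a contraction $L_\omega$ with
$\Ex_\omega\|(L_\omega-V)\psi\|^2\to0$. The other branches have total weight at
most $2\|(L_\omega-V)\psi\|$, so the trace-norm error vanishes too.

We remove the shared table by Ahlswede's elimination method \cite{ahlswede}. The
universal subspace for admissible inputs has dimension $e^{O(n)}$. Let
$M_\omega\le4$ be the compression of $(L_\omega-V)^\dagger(L_\omega-V)$ to it,
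and let $M=\Ex_\omega M_\omega$. Apply Eq.~(\ref{eq:chernoff}) to
$(M+\xi)^{-1/2}M_\omega(M+\xi)^{-1/2}$ with $\xi=n^{-1/4}$ and $m=n^2$. The
failure probability is at most $\exp[O(n)-n^{5/4}/12]$. Some fixed list of
$n^2$ tables therefore has an average $M_\omega$ of at most $(1+\xi)(M+\xi)$.
Alice picks a table from this list at random and names it with $2\ln n$ nats.
The error still vanishes on every admissible sequence. The protocol consumes
$\ln K_2$ nats of coherent communication and a net $\ln K_1$ nats of
entanglement, so
\begin{equation}
(b-\gamma)\co+\gamma\eb\ge\av{\Delta_X}. \label{eq:dense}
\end{equation}

The two block protocols are \textit{dual under resource reversal}. The channel
$\Delta_X$ has $I=b$ and $G_0=\gamma$. Equation (\ref{eq:tele}) is then the
reverse of Eq.~(\ref{eq:dense}), which proves Eq.~(\ref{eq:main}). Adding the
MQ version and using Eq.~(\ref{eq:harrow}) gives
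\begin{equation}
\av{\Delta_X}+\av{\Delta_P}=(b-\gamma)\qc+(b+\gamma)\eb.
\end{equation}
The states of $n$ modes with at most $nN$ photons span a space of dimension
$e^{ng(N)-o(n)}$. Every allowed qunat input has asymptotically at most
$n(N+\delta)$ photons. Hence $\av{\mathrm{id}_N}=g(N)\qc$. Entanglement
concentration and dilution \cite{conc,kuroiwa} give $\av{\Psi_N}=g(N)\eb$.
Indeed, Eq.~(\ref{eq:decrate}) with trivial $D$ shows that
$\Psi_N^{\otimes n}$ is, up to local isometries and a vanishing error, a
maximally entangled state times a state of rate $O(\delta)$. This proves
Eq.~(\ref{eq:dual}).

Alice and Bob can go around this loop any fixed number of times with no loss of
rate. They choose $\delta$ small compared with the inverse of that number, and
the finitely many errors all vanish as $n\to\infty$. For example, take $P=P'=5$
and $\epsilon=5/24$. Then $b=g(2)$ and $b+\gamma=g(3)$. The two conat channels
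are reversibly equivalent to a two-mode squeezed vacuum with three photons per
mode and $2g(2)-g(3)\approx1.57$ nats of quantum communication.

Excess back action breaks the duality. We first prove the cost region
(\ref{eq:cost}). Its conditions suffice because communication can distribute
entanglement, and Alice can add the extra kick herself after simulating
$\Delta_X$. The state of $RB$ does not depend on $\mu$, so
$\kappa_1=(b-\gamma)/2$ for every $\mu$. Free entanglement cannot increase the
quantum capacity of a noiseless channel. Thus $2q\ge b-\gamma$ is necessary.

The second condition comes from the entanglement of purification
\cite{terhal,kuroiwa}, which we bound directly. Feed a simulator the admissible
pure Gaussian input with variances $(P,1/P)$. Turn the returned loan into a
maximally entangled state of dimension $d_0$, and dilate all local operations.
Bob's final state has rank at most $d_0e^{n(q+r+\delta)}$. By Uhlmann's theorem
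it is close to $\sigma_{B^nJ}\otimes\ind/d_0$, where $J$ results from a channel
acting on the ideal environment $E^n$. The ideal state of $B^nE^n$ is a mixture
over $x$ of product states. Hence $\sigma_{B^nJ}$ is separable, and
$\sigma_{B^nJ}\le\tau_{P+\epsilon,1/\epsilon}^{\otimes n}\otimes\ind$.
Projecting $B^n$ on its typical subspace changes $\sigma$ by $o(1)$ and leaves
operator norm at most $e^{-n(b-\delta)}$. Bob's rank is therefore at least
$[1-o(1)]d_0e^{n(b-\delta)}$, so $q+r\ge b$.

We next prove Eq.~(\ref{eq:yield}). Use all the communication that a protocol
delivers to create entanglement, and let $A_0$ be Alice's share of the total.
Bob can postpone his operations to the end. Let $B_0$ contain his borrowed
entanglement and everything he receives noiselessly, and write $Q=A_0B_0$. Data
processing and continuity of conditional entropy give
\begin{align}
\ln|A_0|-o(n)&\le-S(A_0|B^nB_0)\nonumber\\
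&\le-S(Q|B^n)+\ln|B_0|.
\end{align}
The loan cancels, and we obtain for any channel
\begin{equation}
n(q+r-\delta)-o(n)\le-S(Q|B^n). \label{eq:conv}
\end{equation}
Weak monotonicity bounds the right side by
$\frac12[I(Q;B^n)-I(Q;E^n)]$.

After local squeezing, $\Delta_{\epsilon,\mu}$ gives $B$ and $E$ coherent
states with mean positions $x/\sqrt\epsilon$ and $x\sqrt\mu$. They are the two
outputs of a beamsplitter with one vacuum input. Attenuating the stronger
output reproduces the weaker one, jointly with all other systems. If
$\epsilon\mu\ge1$, the difference of mutual informations is therefore at most
zero. If $\epsilon\mu<1$, we follow the standard argument for degradable
channels \cite{degr}. Dilate the attenuation as $B^n\to E'E''$, where $E'$
reproduces $E^n$. The difference is $I(Q;E''|E')$. It can only grow when $Q$ is
enlarged to a purification of $B^nE^n$, and it then equals
$2[S(B^n)-S(E^n)]$.

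Let $P_n=\av X\le P+o(1)$ be the actual input power. The attenuation maps
$\tau_{P_n+\epsilon,1/\epsilon}$ to $\tau_{P_n+1/\mu,\mu}$. Monotonicity of the
relative entropy to the tensor powers of these states, together with
Eq.~(\ref{eq:log}), gives
\begin{equation}
\frac{S(B^n)-S(E^n)}n\le
s\big(\sqrt{1+P_n/\epsilon}\big)-s\big(\sqrt{1+P_n\mu}\big).
\end{equation}
The terms for $E$ are absent when $\mu=0$. For $\nu=\sqrt{1+z}$ we have
$z\,ds/dz=(1-\nu^{-2})\beta(\nu)$. By Eq.~(\ref{eq:beta}), every nonconstant
term of its series in $\nu^{-2}$ is negative, so it increases with $z$. The
right side above thus increases with $P_n$, and Eq.~(\ref{eq:yield}) follows.

The channel $\Delta_{\epsilon,\mu}$ has $I=b-\ell$ and $G_0=\gamma_\mu$. Block
coherent teleportation therefore attains the bound when $\gamma_\mu\le b-\ell$.
We have $\gamma_\mu\to0$ as $P'\to\infty$, and
$b-\ell\to-\frac12\ln(\epsilon\mu)$ as $P\to\infty$. This proves
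Eq.~(\ref{eq:cap}). A round trip costs $b$ nats and returns at most
$(b-\ell)_+$, so \textit{duality holds if and only if $\mu=0$}. For
$\mu=\epsilon$, WKB's condition $\epsilon<1$ is exactly the condition for
positive coherent capacity.

We lastly treat a general conat channel and prove Eq.~(\ref{eq:univ}). Prepare
the purified input from two pure squeezed vacua $(\hat x_a,\hat p_a)$ and
$(\hat x_r,\hat p_r)$, with $\av{\hat x_a^2}=P$ and $\av{\hat p_r^2}=P'-1/P$. A
controlled-position displacement gives
\begin{align}
\hat x_A&=\hat x_a, & \hat p_A&=\hat p_a-\hat p_r,\nonumber\\
\hat x_R&=\hat x_r+\hat x_a, & \hat p_R&=\hat p_r.
\end{align}
Undo this displacement on $A'R$ after the channel. Since
$\hat x_{A'}=\hat x_A$, mode $R$ returns to its pure state. The other mode
$\bar A$ has quadratures $(\hat x_{A'},\hat p_{A'}+\hat p_R)$, and so
$I=-S(RA'|B)=-S(\bar A|B)$. All these modes have finite energy. By
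Eq.~(\ref{eq:conat}), the commuting observables $\hat x_B-\hat x_{\bar A}$ and
$\hat p_B+\hat p_{\bar A}$ have root-mean-square values at most
$\sqrt\epsilon$ and $\sqrt\epsilon+P^{-1/2}$. Their joint differential entropy
$h$ is at most $\ln[2\pi e(\epsilon+\sqrt{\epsilon/P})]$.

Compare the state $\rho_{\bar AB}$ with $\theta\otimes\rho_B$, where $\theta$
is thermal with $N$ photons. Their relative entropy is $I+\ln(N+1)+o(1)$ as
$N\to\infty$. In the second state the two observables have joint density at
most $\|\theta\|/(4\pi)=1/[4\pi(N+1)]$. Monotonicity under their measurement
gives $I\ge\ln4\pi-h$, and hence
\begin{equation}
I\ge\ln\frac{2}{e(\epsilon+\sqrt{\epsilon/P})}.
\end{equation}
Our hypothesis on $\hat p_B$ gives $\av{\hat p_{A'}^2}^{1/2}\le\sqrt{P'}+c_P$,
with $c_P$ independent of $P'$. Gaussian states maximize entropy, so
\begin{equation}
G_0\le s\big(\sqrt{PP'}+c_P\sqrt P\big)-s\big(\sqrt{PP'}\big).
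\end{equation}
The right side vanishes as $P'\to\infty$. We apply Eq.~(\ref{eq:tele}) and then
let $P\to\infty$ to obtain Eq.~(\ref{eq:univ}).

To see that this bound is optimal, let Alice apply $\Delta_{\epsilon',0}$
locally with $\epsilon'<\epsilon$. She sends the copy through the channel that
adds Gaussian noise of variance $\epsilon-\epsilon'$ to each quadrature. The
result is an $\epsilon$-approximate conat channel that satisfies our
hypothesis. The noise channel adds $\zeta=(\epsilon-\epsilon')/2$ photons. For
$0<\zeta\le(\sqrt7-1)/12$, the coherent information of $n$ uses of it on any
finite-energy input is at most $-n\ln(e\zeta)$. This is Corollary 2(c) of
Ref.~\cite{pirandola} (see also Ref.~\cite{mele}), and it matches the
Holevo--Werner rate \cite{hw}. Concavity of conditional entropy extends the
bound to $-S(Q|B^n)$. Equation (\ref{eq:conv}) then gives
$C\le\ln\{2/[e(\epsilon-\epsilon')]\}$, and we let $\epsilon'\to0$. Only this
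optimality statement relies on Refs.~\cite{pirandola,mele}. For every
$\epsilon<1$, Eq.~(\ref{eq:cap}) already shows that Eq.~(\ref{eq:univ}) cannot
be improved by more than $1-\ln2$.

We have shown that coherent teleportation and superdense coding can be made
exactly dual at finite squeezing. For Gaussian conat channels, the entropy
leaked to the environment is the only obstacle to duality. Our protocols are
asymptotic and use non-Gaussian operations on long blocks, so they are
consistent with WKB's analysis of single-use Gaussian circuits. It remains open
to find efficient versions, and to determine the full trade-off between the
communication and the entanglement obtainable from $\Delta_{\epsilon,\mu}$ when
$\mu>0$.

\begin{thebibliography}{99}
\bibitem{harrow} A. Harrow, Phys. Rev. Lett. \textbf{92}, 097902 (2004).
\bibitem{wkb} M. M. Wilde, H. Krovi, and T. A. Brun, Phys. Rev. A \textbf{75},
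060303(R) (2007), arXiv:quant-ph/0612170.
\bibitem{wbdl} M. M. Wilde, T. A. Brun, J. P. Dowling, and H. Lee, Phys. Rev. A
\textbf{77}, 022321 (2008).
\bibitem{devetak} I. Devetak, Phys. Rev. Lett. \textbf{97}, 140503 (2006).
\bibitem{qrst} C. H. Bennett, I. Devetak, A. W. Harrow, P. W. Shor, and
A. Winter, IEEE Trans. Inf. Theory \textbf{60}, 2926 (2014).
\bibitem{bcr} M. Berta, M. Christandl, and R. Renner, Commun. Math. Phys.
\textbf{306}, 579 (2011).
\bibitem{dhw} I. Devetak, A. W. Harrow, and A. Winter, Phys. Rev. Lett.
\textbf{93}, 230504 (2004); IEEE Trans. Inf. Theory \textbf{54}, 4587 (2008).
\bibitem{adhw} A. Abeyesinghe, I. Devetak, P. Hayden, and A. Winter, Proc. R.
Soc. A \textbf{465}, 2537 (2009).
\bibitem{dbwr} F. Dupuis, M. Berta, J. Wullschleger, and R. Renner, Commun.
Math. Phys. \textbf{328}, 251 (2014).
\bibitem{yamasaki} H. Yamasaki, Quantum information decoupling beyond finite
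dimensions, arXiv:2607.26123.
\bibitem{chernoff} R. Ahlswede and A. Winter, IEEE Trans. Inf. Theory
\textbf{48}, 569 (2002); J. A. Tropp, Found. Comput. Math. \textbf{12}, 389
(2012).
\bibitem{leverrier} A. Leverrier, R. Garc\'ia-Patr\'on, R. Renner, and
N. J. Cerf, Phys. Rev. Lett. \textbf{110}, 030502 (2013).
\bibitem{bkn} H. Barnum, E. Knill, and M. A. Nielsen, IEEE Trans. Inf. Theory
\textbf{46}, 1317 (2000).
\bibitem{hn} M. Hayashi and H. Nagaoka, IEEE Trans. Inf. Theory \textbf{49},
1753 (2003).
\bibitem{ahlswede} R. Ahlswede, Z. Wahrscheinlichkeitstheorie verw. Gebiete
\textbf{44}, 159 (1978).
\bibitem{conc} C. H. Bennett, H. J. Bernstein, S. Popescu, and B. Schumacher,
Phys. Rev. A \textbf{53}, 2046 (1996); H.-K. Lo and S. Popescu, Phys. Rev.
Lett. \textbf{83}, 1459 (1999).
\bibitem{kuroiwa} K. Kuroiwa, Entanglement formation under local operations and
restricted communication in infinite dimension, arXiv:2612.23230.
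\bibitem{terhal} B. M. Terhal, M. Horodecki, D. W. Leung, and D. P. DiVincenzo,
J. Math. Phys. \textbf{43}, 4286 (2002).
\bibitem{degr} I. Devetak and P. W. Shor, Commun. Math. Phys. \textbf{256}, 287
(2005); F. Leditzky, N. Datta, and G. Smith, IEEE Trans. Inf. Theory
\textbf{64}, 4689 (2018); M. M. Wilde and H. Qi, \textit{ibid.} \textbf{64},
7802 (2018).
\bibitem{pirandola} S. Pirandola, Exact quantum capacities of low-noise bosonic
Gaussian channels, arXiv:2612.25094.
\bibitem{mele} F. A. Mele, G. Catalano, M. Fanizza, V. Giovannetti, and
L. Lami, Bosonic quantum communication beyond the thermal threshold,
arXiv:2607.27449v3.
\bibitem{hw} A. S. Holevo and R. F. Werner, Phys. Rev. A \textbf{63}, 032312
(2001).
\end{thebibliography}

\end{document}
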